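\documentclass[12pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\KdR}{\mathrm{KdR}}
\newcommand{\an}{\mathrm{an}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Defect, Tjurina numbers and the Lefschetz hyperplane theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lindner proved that in characteristic $0$, the Tjurina number of a hypersurface $X \subseteq \PP^n$ with defect is bounded below by a linear function of its degree $d$. We give a short proof: if the Tjurina number is small, then $X$ is homeomorphic to a general member of a linear system with small base locus, and the Lefschetz hyperplane theorem rules out defect. The proof treats all singularities alike and gives a bound of order $d^{\lceil n/2 \rceil}$. A variant works for étale cohomology in positive characteristic.
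\end{abstract}

\maketitle

\section{Introduction}

Fix a field $K$, an integer $n \geq 3$ and a hypersurface $X \subseteq \PP^n_K$ of degree $d$. Following \cite{Lindner}, we say that $X$ has \textit{defect} if at least one of the equalities of Betti numbers
$$ h^i(X) = h^i(\PP^n), \qquad n \leq i \leq 2n-2, $$
fails. The Betti numbers may be taken in
\begin{itemize}
 \item singular cohomology, with respect to an embedding of a field of definition into $\CC$,
 \item algebraic de Rham cohomology or Kähler-de Rham cohomology $\mathbb H^\bullet(X, \Omega_X^\bullet)$, in characteristic zero,
 \item étale cohomology of $X_{\overline K}$ with coefficients in $\mathbb Q_\ell$, for a prime $\ell$ invertible in $K$.
\end{itemize}
The \textit{singular scheme} $\Sigma$ of $X$ is cut out, on an affine chart where $X = \{f = 0\}$, by $f$ and its partial derivatives. Its length is the \textit{global Tjurina number} $\tau(X)$, which is infinite if $\dim \Sigma > 0$.

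Several results say that defect can occur only if $\Sigma$ is large. A nodal threefold in $\PP^4$ with defect has at least $(d-1)^2$ nodes (Cheltsov \cite{Cheltsov}, see also Kloosterman \cite{Kloosterman}). Polizzi, Rapagnetta and Sabatino \cite{PRS} treated threefolds with ordinary multiple points. Methods for computing the defect are given in \cite{Dimca} and \cite{JungSaito}. For arbitrary singularities in characteristic zero, Lindner \cite[Theorem~1.1]{Lindner} showed that defect implies
$$ \tau(X) \geq \frac{d-n+1}{n^2+n+1}, $$
and that it implies $\tau(X) \geq d-n+1$ when the singularities are weighted homogeneous. Both statements are contained in the following theorem, which is proved in Section~\ref{S:char0}.

\begin{theorem}\label{T:Main}
Let $K$ have characteristic zero and let $n \geq 3$. If a hypersurface $X \subseteq \PP^n_K$ of degree $d$ has defect in singular, algebraic de Rham, Kähler-de Rham or étale cohomology, then
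$$ \tau(X) \geq \binom{e+m}{m} \geq d-1, \qquad \text{where } e := \left\lfloor \frac{d-1}{2} \right\rfloor, \quad m := \left\lceil \frac n2 \right\rceil. $$
\end{theorem}

Lindner expresses the defect as a cokernel, reduces pole orders of differential forms, deals with simple poles separately, and uses local computations of Dimca in the weighted homogeneous case. We use none of these steps, and deform $X$ instead. If $\tau(X)$ is small, then the forms of degree $e$ vanishing on $\Sigma$ have a common zero set of dimension less than $n/2$. Perturb the equation of $X$ by multiples of products of two such forms. A \textit{general} perturbation has no defect, by the Lefschetz hyperplane theorem. A \textit{small} perturbation does not change the singular scheme, and hence does not change the topology. It remains to choose a perturbation that is both general and small.

Both ingredients have predecessors. The closest is \cite{PRS}, extended in \cite[\S 3]{Lindner}, where for special singularities the Lefschetz theorem and Poincaré duality are applied to an explicit resolution of $X$. General hypersurfaces with a prescribed base locus are studied in \cite{BrevikNollet} and \cite{DiGennaroFranco}. The idea of perturbing an equation by the square of its Jacobian ideal goes back to Tougeron \cite{Tougeron}, and Lemma~\ref{L:Isotopy} is a global form of the usual path method of singularity theory, used for example in \cite{MatherYau}. Our contribution is to combine these ideas by means of a suitable linear system.

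Only the deformation step depends on the characteristic. In Section~\ref{S:charp}, which is not needed for Theorem~\ref{T:Main}, we replace it by an algebraic argument and obtain:

\begin{theorem}\label{T:Charp}
For étale cohomology, Theorem~\ref{T:Main} holds over every field.
\end{theorem}

\begin{corollary}\label{C:Density}
Let $q$ be an odd prime power and $n \geq 3$. The proportion of forms in $\mathbb F_q[x_0,\dots,x_n]_d$ that define a hypersurface without defect in étale cohomology tends to $1$ as $d \to \infty$.
\end{corollary}

For étale cohomology, this confirms two expectations stated in the introduction of \cite{Lindner}. We do not consider rigid cohomology.

\section{Characteristic zero}\label{S:char0}

\subsection{Cohomological tools}

Until Subsection~\ref{SS:proof} we take $K = \CC$, and $H^\bullet$ denotes singular cohomology with complex coefficients. We use Poincaré duality on smooth varieties, the vanishing of $H^i(Z)$ for $i > 2\dim Z$, and the exact sequence
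\begin{equation}\label{E:Gysin}
 \dots \to H^{i-1}(Z) \to H^i_c(Y \setminus Z) \to H^i(Y) \to H^i(Z) \to \dots
\end{equation}
for a closed algebraic subset $Z$ of a projective variety $Y$. Two further classical facts are needed.

\begin{fact}[Theorems of Bertini and Lefschetz]\label{F:Lefschetz}
Let $V \subseteq \PP^N$ be a smooth, irreducible, locally closed subvariety of dimension $n$. For all hyperplanes $H$ in a dense Zariski open subset of the dual projective space, $V \cap H$ is smooth of pure dimension $n-1$, and $H^j(V) \to H^j(V \cap H)$ is an isomorphism for $j \leq n-2$.
\end{fact}

For this quasi-projective form of the Lefschetz theorem, see \cite[Theorem~1.1.3]{HammLe} and \cite[Part~II, \S 1.2]{GM}.

\begin{fact}[Comparison theorems]\label{F:Comparison}
The algebraic de Rham and étale Betti numbers of a complex projective variety equal its singular Betti numbers. Its Kähler-de Rham Betti numbers are at least as large as the singular ones.
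\end{fact}

These are \cite[Theorem~IV.1.1]{Hartshorne}, \cite[Exposé~XVI, \S 4]{SGA4} and \cite[Corollary~3.14]{BloomHerrera}, respectively.

\subsection{A linear system containing $X$}\label{SS:system}

Let $S := K[x_0,\dots,x_n]$, let $F \in S_d$ be an equation of $X$, and let $I \subseteq S$ be the homogeneous ideal of the scheme $\Sigma$. With $e$ and $m$ as in Theorem~\ref{T:Main}, set
$$ B := \{p \in \PP^n \mid A(p) = 0 \text{ for all } A \in I_e\}, \qquad W := K \cdot F + (I^2)_d \subseteq S_d. $$

\begin{lemma}\label{L:Base}
If $\tau(X) < \binom{e+m}{m}$, then $\dim B < n/2$.
\end{lemma}

\begin{proof}
Otherwise $B$ has an irreducible component of dimension at least $m$. Some $m+1$ of the coordinates $x_i$ are algebraically independent in its homogeneous coordinate ring. The forms of degree $e$ in these coordinates make up a vector space of dimension $\binom{e+m}{m}$ that meets $I_e$ only in $0$. This space therefore injects into $H^0(\Sigma, \mathcal O_\Sigma(e))$, which has dimension $\tau(X)$, a contradiction.
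\end{proof}

\begin{lemma}\label{L:General}
Suppose that $\dim B < n/2$. Then the forms in a dense Zariski open subset $W^\circ \subseteq W$ define hypersurfaces without defect.
\end{lemma}

\begin{proof}
Put $V := \PP^n \setminus B$. For each nonzero $A \in I_e$, the space $W$ contains $A^2 \cdot S_{d-2e}$. As $d-2e \geq 1$, this subsystem restricts to a Veronese embedding on the complement $\{A \neq 0\}$ of its base locus. These open sets cover $V$, so $W$ embeds $V$ as a locally closed subvariety of a projective space. If $Y \subseteq \PP^n$ is defined by a general element of $W$, then $Y \cap V$ is a general hyperplane section of $V$.

Let $n \leq i \leq 2n-2$ and put $j := 2n-2-i \leq n-2$. Neither $B$ nor $Y \cap B$ has cohomology in degrees $\geq n$. Hence
$$ h^i(Y) \leq h^i_c(Y \cap V) = h^j(Y \cap V) = h^j(V) = h^{i+2}_c(V) = h^{i+2}(\PP^n) = h^i(\PP^n), $$
where the first five steps use, in order, \eqref{E:Gysin}, Poincaré duality, Fact~\ref{F:Lefschetz}, Poincaré duality and \eqref{E:Gysin}. Conversely $h^i(Y) \geq h^i(\PP^n)$, because the $(n-1)$-st power of the hyperplane class has degree $d \neq 0$ on $Y$, so that all lower powers are nonzero as well.
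\end{proof}

\subsection{Small perturbations}

\begin{lemma}\label{L:Isotopy}
Let $G \in W$. For all real $t$ close to $0$, the hypersurface $X_t := \{F + tG = 0\}$ is homeomorphic to $X$.
\end{lemma}

\begin{proof}
Let $p \in \PP^n$. Dehomogenize $F$ and $G$ to $f$ and $g$ on a standard chart around $p$, and put $f_t := f + tg$. In the ring of holomorphic germs in $(x,t)$ at $(p,0)$, consider the ideals
$$ \mathfrak a := (f, \partial_1 f, \dots, \partial_n f), \qquad \mathfrak b := (f_t, \partial_1 f_t, \dots, \partial_n f_t). $$
Since $g \in \CC f + \mathfrak a^2$, the product rule shows that $g$ and all $\partial_i g$ lie in $\mathfrak a$. Thus $\mathfrak b \subseteq \mathfrak a \subseteq \mathfrak b + t\mathfrak a$, and $\mathfrak a = \mathfrak b$ by Nakayama's lemma. In particular $\partial_t f_t = g$ lies in $\mathfrak b$, so there are germs $a, a_1, \dots, a_n$ with
$$ \partial_t f_t + \sum_{i=1}^n a_i\, \partial_i f_t = a f_t. $$
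The equations $\dot x_i = a_i$, $\dot t = 1$ therefore define a vector field $\xi$ near $(p,0)$ in $\PP^n \times \mathbb R$ such that
\begin{equation}\label{E:Field}
 \xi(t) = 1 \quad \text{and} \quad \xi(f_t) \text{ is a multiple of } f_t \text{ by a smooth complex-valued function.}
\end{equation}

Condition \eqref{E:Field} does not depend on the chart, since changing charts multiplies $f_t$ by a unit. It is also preserved under gluing by a partition of unity. As $\PP^n$ is compact, we obtain a vector field satisfying \eqref{E:Field} on $\PP^n \times (-\varepsilon, \varepsilon)$ for some $\varepsilon > 0$, and its flow gives diffeomorphisms $\PP^n \times \{0\} \to \PP^n \times \{t\}$ for $|t| < \varepsilon$. Along an integral curve, $f_t$ locally solves a homogeneous linear differential equation of first order. So $F + tG$ vanishes either everywhere or nowhere on the curve, and the flow carries $X$ onto $X_t$.
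\end{proof}

\subsection{Kähler-de Rham cohomology}

The next statement is also obtained in \cite[\S 2]{Lindner}. Here is a direct proof.

\begin{lemma}\label{L:KdR}
If $\Sigma$ is finite, then $h^i_\KdR(X) = h^i(X)$ for all $i \geq n$.
\end{lemma}

\begin{proof}
By GAGA, $H^i_\KdR(X) = \mathbb H^i(X^\an, \Omega^\bullet_{X^\an})$. Let $\mathcal C$ be the cone of $\CC \to \Omega^\bullet_{X^\an}$. By the Poincaré lemma, its cohomology sheaves are supported on the finite set $\Sigma$. They vanish in degrees $\geq n$: there are no nonzero forms of degree $> n$, and a germ of an $n$-form on $X^\an$ lifts to $\CC^n$, where it is exact. So for $i \geq n$ we have $\mathbb H^i(X^\an, \mathcal C) = 0$, and $H^i(X) \to H^i_\KdR(X)$ is surjective. Fact~\ref{F:Comparison} gives the opposite inequality of dimensions.
\end{proof}

\subsection{Proof of Theorem~\ref{T:Main}}\label{SS:proof}

\begin{proof}
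The coefficients of $F$ generate a field that embeds into $\CC$, and field extensions change neither $\tau(X)$ nor the Betti numbers. We may thus take $K = \CC$.

Assume that $\tau(X) < \binom{e+m}{m}$. By Lemma~\ref{L:Base}, the set $W^\circ$ of Lemma~\ref{L:General} exists. Choose $G \in W$ with $F + G \in W^\circ$. Then $F + tG \in W^\circ$ for all but finitely many $t$. By Lemma~\ref{L:Isotopy}, $X$ is therefore homeomorphic to a hypersurface without defect, so it has no defect in singular cohomology. By Fact~\ref{F:Comparison} and Lemma~\ref{L:KdR}, it has none in the other three theories. This proves the first inequality. For the second, $m \geq 2$ gives
\[ \binom{e+m}{m} \geq \binom{e+2}{2} = 2e+1 + \frac{e(e-1)}{2} \geq 2e+1 \geq d-1. \qedhere \]
\end{proof}

\begin{remark}
For fixed $n$, the bound grows like $d^m/(2^m m!)$. If $n = 2m$ is even, the exponent is optimal: a general hypersurface of degree $d \geq 2$ containing a linear space $\PP^m$ has defect, and its singularities are $(d-1)^m$ nodes, cf.\ \cite[\S 4]{Kloosterman}.
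\end{remark}

\section{Positive characteristic}\label{S:charp}

\subsection{Cohomological preliminaries}

Now let $K$ be any algebraically closed field, and let $H^\bullet$ be étale cohomology with coefficients in $\mathbb Q_\ell$. Fact~\ref{F:Lefschetz} remains true by a theorem of Deligne \cite[Corollary~A.5]{Katz}, see also \cite[Theorem~3.6]{WanZhang}. Consequently Subsection~\ref{SS:system}, whose notation we keep, applies without change.

To replace Lemma~\ref{L:Isotopy}, we use local acyclicity with coefficients $\mathbb Z/\ell^r$, $r \geq 1$. This property of a morphism is étale local on the source.

\begin{fact}[{\cite[Th.\ finitude, 2.16 and Appendice, 2.4]{SGA45}}]\label{F:Acyclic}
Let $T$ be a connected $K$-variety. For any $K$-scheme $Y$ of finite type, the projection $Y \times T \to T$ is locally acyclic. If $\pi \colon \mathcal Y \to T$ is proper and locally acyclic, then the sheaves $R^i\pi_* \mathbb Z/\ell^r$ are locally constant, so all geometric fibers have the same Betti numbers.
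\end{fact}

\subsection{Perturbations in the étale topology}

The coordinate change in the following proof is that of Tougeron's implicit function theorem \cite{Tougeron}.

\begin{lemma}\label{L:Etale}
There is a Zariski open neighborhood $T$ of $0$ in $W$ such that $\{F+G = 0\}$ has the same Betti numbers as $X$ for all $G \in T$.
\end{lemma}

\begin{proof}
Let $\mathcal X := \{F + G = 0\} \subseteq \PP^n \times W$. It suffices to show that $\mathcal X \to W$ is locally acyclic on an open set containing the fiber over $0$. Indeed, by properness such a set contains the preimage of an open neighborhood $T$ of $0$, and Fact~\ref{F:Acyclic} applies.

Work on a standard chart $\mathbb A^n$, and write $v$ for the column vector $(\partial_1 f, \dots, \partial_n f)^\top$. The dehomogenization $g$ of any $G \in W$ lies in $(f) + (\partial_1 f, \dots, \partial_n f)^2$. Using a basis of $W$, we can write
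$$ g = af + v^\top M v, $$
where $a$ and the entries of the $n \times n$ matrix $M$ are polynomial in $x$ and linear in $G$. There is also a matrix $Q$ of polynomials such that
$$ f(x+u) = f(x) + v^\top u + u^\top Q(x,u)\, u. $$
Let $Z$ be the scheme of triples $(x, G, N)$, with $N$ an $n \times n$ matrix, that satisfy
$$ (1+a)\left(N + N^\top Q(x, Nv)\, N\right) = M. $$
Substituting $u = Nv$, we find that on $Z$,
\begin{equation}\label{E:Tougeron}
 f(x) + g(x) = (1+a)\, f(x + Nv).
\end{equation}

Define $\alpha, \beta \colon Z \to \mathbb A^n \times W$ by $\alpha(x,G,N) := (x,G)$ and $\beta(x,G,N) := (x+Nv, G)$. Along $Z_0 := \mathbb A^n \times \{0\} \times \{0\} \subseteq Z$, the Jacobian matrix of the equations of $Z$ with respect to $N$ is the identity, so $\alpha$ is étale there. Near $Z_0$, the scheme $Z$ is thus smooth over $W$, with fiber $Z_0$ over $0$. The $W$-morphism $\beta$ is the identity on this fiber, so it is étale along $Z_0$ as well.

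Replace $Z$ by an open neighborhood of $Z_0$ on which $\alpha$ and $\beta$ are étale and $1+a$ is invertible. Then \eqref{E:Tougeron} gives $\alpha^{-1}(\mathcal X) = \beta^{-1}(X \times W)$. Since $X \times W \to W$ is locally acyclic, so is $\mathcal X \to W$ on the open set $\mathcal X \cap \alpha(Z)$. As the chart varies, these open sets cover the fiber over $0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:Charp}}

\begin{proof}
We may assume that $K$ is algebraically closed. If $\tau(X) < \binom{e+m}{m}$, then Lemmas~\ref{L:Base} and \ref{L:General} provide $W^\circ$. As $W$ is irreducible, the set $T$ of Lemma~\ref{L:Etale} contains some $G$ with $F + G \in W^\circ$. So $X$ has the Betti numbers of a hypersurface without defect.
\end{proof}

\subsection{Density of hypersurfaces without defect}

\begin{proof}[Proof of Corollary~\ref{C:Density}]
By \cite[Corollary~5.9]{LindnerDensity}, for each $c > 0$ the proportion of forms of degree $d$ over $\mathbb F_q$ with Tjurina number at most $cd$ tends to $1$. Take $c = 1/2$. For $d \geq 3$ we have $d/2 < d-1$, so these forms define hypersurfaces without defect by Theorem~\ref{T:Charp}.
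\end{proof}

\end{document}
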